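\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cG}{\mathcal G}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Alternating links in thickened surfaces]{A short proof of the characterization of alternating links in thickened surfaces}
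\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K10, Secondary: 57K12}
\keywords{Alternating link, thickened surface, virtual link, definite surface, Gordon-Litherland pairing, Seifert form}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boden and Karimi that a link in a thickened surface with definite spanning surfaces of both signs is non-split, alternating, and of minimal genus. The last conclusion has one necessary exception, for links lying in a ball. The two spanning surfaces determine a closed projection surface, and completing a square shows that its Seifert form is non-singular. This replaces all use of link signatures and $S^*$-equivalence. The argument includes the classical case, which is due to Greene.
\end{abstract}

\maketitle

\section{Introduction}

Greene proved that a link in $S^3$ is non-split and alternating exactly when it has both a positive definite and a negative definite spanning surface \cite{Greene}. Howie independently characterized alternating knots by the Euler characteristics and boundary slopes of a pair of spanning surfaces \cite{Howie}. Boden and Karimi carried Greene's theorem over to thickened surfaces \cite{BK}, and Kindred used their result to prove the flyping theorem for virtual links \cite{Kindred-flype}. In this paper, we give a simpler proof of the theorem of Boden and Karimi.

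Fix a closed, connected, oriented surface $\Si$ of genus $g$, and put $M=\Si\times I$. Links in $M$ are taken up to orientation-preserving homeomorphism of $(M,\Si\times\{0\})$, and are drawn as diagrams on $\Si$. A diagram is \emph{cellular} if all of its complementary regions are disks. A link is \emph{alternating} if it has an alternating diagram, \emph{split} if it has a disconnected diagram, and \emph{local} if it lies in a 3-ball. It has \emph{minimal genus} if it is not stably equivalent to a link in a thickened surface of smaller genus.

\begin{theorem}\label{thm:main}
Suppose that a link $L\subset\Si\times I$ has a positive definite spanning surface and a negative definite spanning surface. Then $L$ is non-split and alternating. It also has minimal genus, unless $g\geq 1$ and $L$ is local.
\end{theorem}

This is \cite[Theorem 1]{BK}, except that the final clause is missing there. The clause is needed. A trefoil in a ball in $T^2\times I$ has two checkerboard surfaces which are definite of opposite signs, but a local link never has minimal genus when $g\geq1$. The local case is also noted in \cite[\S2.2]{Kindred-flype}.

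Stable equivalence classes of links in thickened surfaces are the same as virtual links \cite{CKS}. We therefore also recover the remaining forms of the characterization in \cite{BK}.

\begin{corollary}\label{cor:main}
\textup{(a)} Suppose $g=0$ or $L$ is not local. Then $L$ has definite spanning surfaces of both signs if and only if it is non-split, alternating, and of minimal genus.

\textup{(b)} The non-split alternating virtual links are exactly the virtual links having a representative with definite spanning surfaces of both signs.
\end{corollary}

Like the earlier proofs, ours assembles the two spanning surfaces $P$ and $N$ into a closed surface $S$ that carries a diagram of $L$. This construction is due to Greene and Howie. The difficulty is to identify $S$. In \cite{Greene} and \cite{BK}, this is done by computing $\chi(S)$ from link signatures. In a thickened surface, that requires the invariance of the signature under $S^*$-equivalence, the classification of $S^*$-equivalence classes, and a bound on the difference between the signatures of the two classes. Minimal genus is then deduced from the invariance of the nullity. Most of this theory is developed in the companion paper \cite{BCK}.

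We use none of it. Instead, one identity, equation \eqref{eq:square} below, compares the forms of $P$ and $N$ with the Seifert form of $S$. A rank count then shows that this Seifert form is non-singular, which forces $S$ to be a sphere or a copy of $\Si$. The same statement, for a diagram with no crossings, disposes of the circles of $P\cap N$. Non-splitness and minimal genus come from a parity argument that needs only one definite surface.

\medskip\noindent
\textbf{Notations and Conventions.} Spanning surfaces are compact and connected, lie in the interior of $M$, and may be non-orientable. Homology is integral unless coefficients are shown. A \emph{multicurve} is a closed oriented embedded 1-manifold, and a \emph{level surface} is one of the form $\Si\times\{t\}$ with $0<t<1$. Since $M$ embeds in $\RR^3$, each closed connected surface in its interior is orientable and separating.

Beyond elementary topology, we use three standard results, all of which predate the subject of definite surfaces.
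\begin{itemize}
\item[(A)] If $U$ is a compact orientable 3-manifold, then the dimension of the image of $H_1(\partial U;\QQ)\to H_1(U;\QQ)$ is the total genus of $\partial U$ \cite[Lemma 3.5]{Hatcher}.
\item[(B)] A closed connected incompressible surface of positive genus in $\Si\times I$ is isotopic to a level surface \cite[Corollary 3.2]{Waldhausen}.
\item[(C)] Each stable equivalence class has a unique representative, on a possibly disconnected surface, that admits no destabilization \cite[Theorem 1]{Kuperberg}.
\end{itemize}
A link all of whose diagrams are cellular admits no destabilization. By (C), every stably equivalent link destabilizes to it, so it has minimal genus.

\section{Gordon-Litherland pairing}

In this section, we recall the pairing and compute it for checkerboard surfaces of a diagram drawn on an arbitrary closed surface in $M$.

For disjoint multicurves $\al,\be\subset M$, let $\lk(\al,\be)$ be the signed number of crossings of $\al$ over $\be$ in the projection to $\Si$. The difference $\lk(\al,\be)-\lk(\be,\al)$ is, up to sign, the intersection number of the two projections. It is convenient to use the symmetric version
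\[
\ell(\al,\be)=\tfrac12\big(\lk(\al,\be)+\lk(\be,\al)\big).
\]
Each of the two summands is the intersection number with $\be$ of any 2-chain bounded by $\al$ modulo a cycle in one specified component of $\partial M$. Thus $\ell$ is invariant under isotopy, and
\begin{equation}\label{eq:chain}
\ell(\partial C,\be)=C\cdot\be
\end{equation}
for every 2-chain $C$ in $M$ whose boundary misses $\be$.

Let $F\subset M$ be a compact surface. For a multicurve $\al\subset F$, let $\tau\al$ be its push-off in both normal directions. The Gordon-Litherland pairing on $H_1(F)$ is
$\cG_F(x,y)=\frac12(\lk(\tau x,y)+\lk(\tau y,x))$; see \cite{GL,BCK,BK}. We only need its quadratic form $Q_F(x)=\cG_F(x,x)$. Represent $x$ by a multicurve $\al$, and let $\widehat\al$ be the boundary of a regular neighborhood of $\al$ in $F$, oriented parallel to $\al$. The projections of $\tau\al$ and $\al$ have intersection number zero, and a quarter turn about $\al$ carries $\tau\al$ to $\widehat\al$. Hence
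\[
Q_F(x)=\ell(\tau\al,\al)=\ell(\widehat\al,\al).
\]
In particular, if two surfaces $F$ and $F'$ meet transversely along a circle $\ga$, then
\begin{equation}\label{eq:transverse}
Q_F(\ga)=Q_{F'}(\ga).
\end{equation}

Now let $S\subset M$ be a closed connected surface with a product neighborhood $S\times[-2,2]$. For a cycle $a$ on $S$, write $a^\pm=a\times\{\pm2\}$. The \emph{Seifert form} of $S$ is the bilinear form on $H_1(S)$ given by
\[
\theta(a,b)=\ell(a^+,b)=\ell(a,b^-).
\]
Apply \eqref{eq:chain} to the chain $a\times[-2,2]$. For one of the two orientations of $S$, which we now fix, this gives
\begin{equation}\label{eq:skew}
\theta(a,b)-\theta(b,a)=a\cdot b.
\end{equation}
If $S$ is a sphere or is isotopic to a level surface, then $\theta(a,a)=0$ for all $a$.

Let $D$ be a checkerboard colored diagram on $S$, not necessarily connected or cellular. It describes a link in $S\times(-2,2)$. The regions of each color, joined by half-twisted bands at the crossings, form a \emph{checkerboard surface}. The two checkerboard surfaces meet in the link and in one vertical arc over each crossing. The projection of their union onto $S$ collapses these arcs and is otherwise one-to-one.

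\begin{definition}
The checkerboard surfaces $P$ and $N$ form an \emph{alternating pair on $S$} if every band of $P$ is right-handed, so that every band of $N$ is left-handed. Explicitly, each crossing has right-handed coordinates $(u,v,w)$, with $w$ vertical, in which
\begin{equation}\label{eq:model}
P=\{v=-uw,\ |w|\leq1\},\qquad N=\{u=-vw,\ |w|\leq 1\}.
\end{equation}
\end{definition}

The model is preserved by the half turn $(u,v,w)\mapsto(u,-v,-w)$, so it does not matter which side of $S$ is the top. Leaving a crossing along the overstrand, one has $P$ on the left, and leaving along the understrand, one has $P$ on the right. So each edge of $D$ has one end of each kind, and $D$ is alternating.

Number the crossings $1,\dots,c$. At each one, orient the cores of the two bands so that, on $S$, the core in $P$ crosses the core in $N$ positively. For $x\in H_1(P)$, let $x_i$ be the algebraic number of times that $x$ runs through the $i$-th band, and let $\bar x\in H_1(S)$ be the projection of $x$. Use the same notation for $y\in H_1(N)$. Then
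\begin{equation}\label{eq:dot}
\bar x\cdot\bar y=\sum_i x_iy_i.
\end{equation}

When $S$ is a sphere, the next lemma is the familiar identification of the pairing with the Goeritz form \cite[Theorem 1]{GL}. The general case is the same calculation.

\begin{lemma}\label{lem:Goeritz}
For an alternating pair on $S$,
\[
Q_P(x)=2\theta(\bar x,\bar x)+\sum_i x_i^2
\qquad\text{and}\qquad
Q_N(y)=2\theta(\bar y,\bar y)-\sum_i y_i^2.
\]
\end{lemma}

\begin{proof}
Represent $x$ by a multicurve $\al$ that runs through the bands along horizontal lines. Raising $\widehat\al$ vertically to $S\times\{2\}$ changes $\ell(\widehat\al,\al)$ from $Q_P(x)$ to $\theta(2\bar x,\bar x)$. On the way, $\ell$ drops by the sign of each crossing, in the projection to $S$, at which $\widehat\al$ lies under $\al$. These crossings all occur in the bands.

Suppose the strands of $\al$ in the $i$-th band have directions $\ep_1,\dots,\ep_m\in\{\pm1\}$, listed from the bottom up. Any two strands in a right-handed band cross once, with sign the product of their directions. Below the $k$-th strand of $\al$ lie one of its own push-offs and both push-offs of each earlier strand. The band therefore contributes
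\[
\sum_k\ep_k\Big(\ep_k+2\sum_{j<k}\ep_j\Big)=\Big(\sum_k\ep_k\Big)^2=x_i^2.
\]
In a left-handed band, all the signs are reversed.
\end{proof}

\section{Definite surfaces}

In this section, we show that a definite alternating pair can only lie on a sphere or a level surface. We also give a criterion for minimal genus.

\begin{definition}
A spanning surface $F$ is \emph{positive definite} if $Q_F(x)>0$ for all nonzero $x\in H_1(F)$, and \emph{negative definite} if $Q_F(x)<0$ for all such $x$.
\end{definition}

We start with the easy direction of the characterization (cf.\ \cite[Lemma 6]{BK}).

\begin{lemma}\label{lem:easy}
A link with a cellular alternating diagram on $\Si$ has definite spanning surfaces of both signs.
\end{lemma}

\begin{proof}
Direct each edge from its over end to its under end. The boundary of each region is then coherently directed. Coloring a region according to whether it lies to the left or the right of its edges gives an alternating pair on a level surface. Since the regions are disks, both surfaces are connected, and a homology class on either is determined by its coordinates in the bands. Now apply Lemma \ref{lem:Goeritz}, with $\theta(a,a)=0$.
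\end{proof}

\begin{lemma}\label{lem:closed}
A closed connected surface $S\subset M$ with non-singular Seifert form is a sphere or is isotopic to a level surface.
\end{lemma}

\begin{proof}
Suppose $S$ has genus $h\geq1$. It cuts $M$ into two pieces, and we let $U$ be one that contains at most one component of $\partial M$. If $a\in H_1(S)$ bounds in $U$, then \eqref{eq:chain} gives $\theta(a,\cdot)=0$ or $\theta(\cdot,a)=0$, according to the side of $S$ on which $U$ lies. So $H_1(S;\QQ)\to H_1(U;\QQ)$ is injective. By (A), the total genus of $\partial U$ is at least $2h$. Hence $\partial U$ consists of $S$ and a copy of $\Si$, and $h\leq g$. In particular, $S$ is homologous to $\pm\Si$.

A compression of $S$ would give a homologous surface whose components all have genus less than $g$. One of them would project to $\Si$ with nonzero degree. This is impossible, because a map of nonzero degree is injective on $H^1(\,\cdot\,;\QQ)$. Thus $S$ is incompressible, and (B) applies.
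\end{proof}

The following is the key step of the paper.

\begin{proposition}\label{prop:key}
Let $P$ and $N$ be an alternating pair on a closed connected surface $S\subset M$. Suppose that both are connected, with $P$ positive definite and $N$ negative definite. Then $S$ is a sphere or is isotopic to a level surface, and the diagram is cellular on $S$.
\end{proposition}

\begin{proof}
Let $x\in H_1(P)$ and $y\in H_1(N)$. By \eqref{eq:skew} and \eqref{eq:dot},
\[
\theta(\bar x-\bar y,\bar x+\bar y)=\theta(\bar x,\bar x)-\theta(\bar y,\bar y)+\sum_i x_iy_i.
\]
Combining this with Lemma \ref{lem:Goeritz}, we obtain
\begin{equation}\label{eq:square}
Q_P(x)-Q_N(y)=\sum_{i=1}^c(x_i-y_i)^2+2\,\theta(\bar x-\bar y,\bar x+\bar y).
\end{equation}
Define $j\colon H_1(P)\oplus H_1(N)\to H_1(S)$ by $j(x,y)=\bar x-\bar y$, and set
\[
R=\{a\in H_1(S)\mid\theta(a,\cdot)=0\},\qquad E=j^{-1}(R).
\]
The left side of \eqref{eq:square} is positive definite, and the last term vanishes on $E$. Therefore the map $E\to\ZZ^c$ sending $(x,y)$ to $(x_i-y_i)_i$ is injective, and $\rank E\leq c$.

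On the other hand, $\Ga=P\cap N$ consists of the link and $c$ arcs, so $\chi(\Ga)=-c$. If $\Ga$ has $k$ components, then $b_1(\Ga)=c+k$. The projection $P\cup N\to S$ is a homotopy equivalence, so the Mayer--Vietoris sequence reads
\[
0\to H_2(S)\to H_1(\Ga)\to H_1(P)\oplus H_1(N)\xrightarrow{\ j\ }H_1(S)\to\widetilde H_0(\Ga)\to0.
\]
Since $\ker j\subset E$, it follows that
\[
c+k-1=\rank(\ker j)\leq\rank E\leq c.
\]
Hence $k=1$, the map $j$ is onto, and $R\cong E/\ker j$ has rank zero. Thus $\theta$ is non-singular, and Lemma \ref{lem:closed} gives the first assertion.

In particular, $\theta(a,a)=0$ for all $a$. Let $X$ be a region, say of the color of $P$. Since $P$ is built from its regions by attaching bands, $H_1(X)$ injects into $H_1(P)$. Every class in the image has all $x_i=0$, so $Q_P$ vanishes on the image by Lemma \ref{lem:Goeritz}. Hence $H_1(X)=0$, and $X$ is a disk.
\end{proof}

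We next record an observation from \cite[Lemmas 3.3 and 3.4]{Greene}.

\begin{lemma}[Greene]\label{lem:null}
Let $\ga$ be a circle in the interior of a definite surface $F$, with $Q_F(\ga)=0$. Then $\ga$ cuts off a subsurface $F_\ga$ with $\partial F_\ga=\ga$, and $F_\ga$ is definite of the same sign as $F$.
\end{lemma}

\begin{proof}
By definiteness, $\ga$ is null-homologous, so it bounds a subsurface $F_\ga$. The rest of $F$ is connected and contains $\partial F$. Hence $H_2(F,F_\ga)=0$, and $H_1(F_\ga)$ injects into $H_1(F)$.
\end{proof}

Spanning surfaces are cut along vertical annuli for related purposes in \cite{BCK} and \cite[\S3]{Kindred-end}. For a definite surface, a parity count is enough.

\begin{proposition}\label{prop:genus}
If $L$ has a definite spanning surface $F$, then $L$ is non-split. If in addition $H_1(F)\to H_1(M)$ is onto, then every diagram of $L$ is cellular, and so $L$ has minimal genus.
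\end{proposition}

\begin{proof}
Let $D$ be any diagram of $L$, and move $L$ and $F$ together so that $L$ projects to $D$. Let $\delta\subset\Si\sm D$ be a closed 1-manifold, and make $F$ transverse to $A=\delta\times I$. The form $Q_A$ is zero, because normal push-offs from $A$ project to $\Si\sm\delta$. By \eqref{eq:transverse} and Lemma \ref{lem:null}, each circle of $F\cap A$ bounds a subsurface of $F$ that misses $L$. Consequently, every generic loop in $F$, and every generic arc in $F$ with ends on $L$, meets $A$ an even number of times.

Take $\delta$ to be the boundary of a regular neighborhood of one component of $D$. Since $F$ is connected, the statement about arcs shows that $D$ has no other component. Thus $L$ is non-split.

Now suppose $H_1(F)\to H_1(M)$ is onto. The statement about loops shows that every circle in $\Si\sm D$ separates $\Si$. So each region of $D$ is planar and, since $D$ is connected, has only one boundary curve. Hence $D$ is cellular.
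\end{proof}

\section{Characterization of alternating links in thickened surfaces}

In this section, we turn two definite surfaces of opposite signs into an alternating pair.

Say that spanning surfaces $P$ and $N$ for $L$ are in \emph{standard position} if their interiors meet transversely in finitely many circles and arcs, each arc has a neighborhood of the form \eqref{eq:model}, and away from the ends of the arcs the two surfaces leave $L$ in different directions. The next lemma comes from \cite[\S4]{Greene} and \cite[\S2]{Howie}, and we include a proof.

\begin{lemma}[Greene, Howie]\label{lem:position}
A positive definite surface $P$ and a negative definite surface $N$ spanning $L$ can be isotoped rel $L$ into standard position. Spanning surfaces in standard position whose interiors meet in no circles form an alternating pair on a closed connected surface.
\end{lemma}

\begin{proof}
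Isotope each surface so that it meets every meridian disk of a tubular neighborhood of $L$ in a radius. On an oriented component $K$ of $L$, let $\varphi\colon K\to\RR/2\pi\ZZ$ be the angle from the radius of $N$ to that of $P$, measured by the right-hand rule. Its degree is the difference of framings $\frac12(Q_P(K)-Q_N(K))$, which is non-negative. By rotating $P$ in the meridian disks, arrange that $\varphi\equiv\pi$ if the degree is zero, and that $\varphi'>0$ otherwise. Then make the surfaces transverse outside the tube. Their interiors now meet in circles, and in arcs that end at the zeros of $\varphi$.

Near an end of such an arc $e$, there are right-handed coordinates, with $u=\tan\varphi$, in which
\[
N=\{v=0,\ w\geq0\},\qquad P=\{v=-uw,\ w\geq0\}.
\]
So near both ends, the surfaces are ruled by lines through $e$, and $P$ turns about $e$ in the left-handed sense relative to $N$. This sense does not depend on the direction of travel along $e$. By transversality, the rulings extend along $e$. That is, there are right-handed coordinates near $e$ in which $e$ is the segment $|w|\leq1$ of the vertical axis and both surfaces are ruled by horizontal lines through it.

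The angle from the line of $N$ to the line of $P$ is a multiple of $\pi$ at $w=\pm1$ and nowhere in between, and it has negative derivative at both ends. Its total change is therefore $-\pi$. The same is true in \eqref{eq:model}, so a linear change of coordinates in each horizontal plane produces that model.

Suppose now that there are no circles. Away from the arcs, $P\cup N$ is a surface creased along $L$. In the model, vertical projection maps $P\cup N$ minus the arc homeomorphically onto a punctured disk. So if we thicken $P\cup N$ away from the arcs and add a vertical solid cylinder about each arc, we get an interval bundle over a closed connected surface $S$. The bundle is a product because $S$ is two-sided. By construction, $P$ and $N$ form an alternating pair on $S$.
\end{proof}

\begin{theorem}\label{thm:pair}
If $L$ has definite spanning surfaces of both signs, then it has two such surfaces that form an alternating pair on a closed surface $S\subset M$. Moreover, $S$ is a sphere or is isotopic to a level surface, and the diagram is cellular on $S$.
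\end{theorem}

\begin{proof}
Put a positive definite surface $P$ and a negative definite surface $N$ in standard position. By Lemma \ref{lem:position} and Proposition \ref{prop:key}, it suffices to remove the circles in which their interiors meet.

For each such circle $\ga$, equation \eqref{eq:transverse} gives $0\leq Q_P(\ga)=Q_N(\ga)\leq0$. So Lemma \ref{lem:null} provides a positive definite surface $P_\ga\subset P$ and a negative definite surface $N_\ga\subset N$, each with boundary $\ga$. Choose $\ga$ so that $N_\ga$ is minimal under inclusion. The interior of $N_\ga$ then contains no circle of intersection. It meets no arc of intersection either, since the arcs end on $L$ and miss $\ga$. Hence $N_\ga\cap P=\ga$.

Thus $P_\ga\cup N_\ga$ is a closed embedded surface, and $P_\ga$ and $N_\ga$ form an alternating pair on it, for the crossingless diagram $\ga$. By Proposition \ref{prop:key}, both are disks.

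Replace the disk $P_\ga$ in $P$ by $N_\ga$, and push it slightly off $N$, to the side on which the rest of $P$ is attached. The new surface differs from $P$ only in a disk, and every homology class can be represented away from that disk. So it is still positive definite. It is in standard position with $N$, and there are fewer circles. Repeating this step removes them all.
\end{proof}

\section{Epilogue}

It remains to deduce the two results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The link is non-split by Proposition \ref{prop:genus}. Let $P$, $N$, and $S$ be given by Theorem \ref{thm:pair}, and let $D$ be the alternating diagram on $S$.

Suppose $S$ is isotopic to a level surface. By uniqueness of product neighborhoods, $D$ becomes an alternating diagram for $L$ on $\Si$. The regions of the color of $N$ are disks, so every loop on $S$ can be pushed off them. Hence $H_1(P)\to H_1(M)$ is onto, and $L$ has minimal genus by Proposition \ref{prop:genus}.

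Otherwise $S$ is a sphere, and $D$ lies in a disk $\Delta\subset S$. The ball $\Delta\times[-2,2]$ contains $L$, and it can be isotoped, with its product structure, to a standard box over a disk in $\Si$. So $L$ is local and has a connected alternating diagram in that disk. If $g=0$, then the genus is trivially minimal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) One direction is Theorem \ref{thm:main}. For the other, an alternating diagram of a non-split link of minimal genus is connected. It is also cellular, since otherwise capping off its regular neighborhood would lower the genus. Now apply Lemma \ref{lem:easy}.

(b) An alternating diagram of a non-split virtual link is connected. Capping off its regular neighborhood makes it cellular, and Lemma \ref{lem:easy} applies.

Conversely, suppose a representative has definite surfaces of both signs. By the proof of Theorem \ref{thm:main}, either it is alternating and all its diagrams are cellular, or it has a connected alternating diagram in a disk. In the second case, move that diagram to $S^2$, where Lemma \ref{lem:easy} and Proposition \ref{prop:genus} show that all diagrams of the link are cellular. In both cases we have an alternating representative on a connected surface that admits no destabilization. A split virtual link can be destabilized to a disconnected surface, so by (C) our virtual link is non-split.
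\end{proof}

\begin{remark}
If $g\geq1$ and $L$ is not local, then each exchange of disks in the proof of Theorem \ref{thm:pair} is an isotopy rel $L$. Indeed, the sphere $P_\ga\cup N_\ga$ bounds a ball, because $M$ is irreducible. The connected set $P\sm P_\ga$ misses this sphere and contains $L$, so it lies outside the ball. Thus the two given surfaces are isotopic to the checkerboard surfaces of the alternating diagram, as in \cite{BK}.
\end{remark}

Finally, the case $g=0$ needed no separate treatment, whereas \cite{BK} quotes it from \cite{Greene}. Removing two small balls from $S^3$ therefore gives a proof of Greene's characterization of classical alternating links that does not use the Gordon-Litherland signature formula. In that case the proof uses neither (B) nor (C).

\end{document}
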